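\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Aarnes quasi-states and the distance to symplectic quasi-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a conjecture of Dickstein and Zapolsky on the Wasserstein distance from an Aarnes quasi-state to the symplectic quasi-states, in dimension at least four. The conjectured lower bound holds for every Riemannian metric, and more generally every doubling metric, even far from the delta-measures. It fails for some other metrics, and we give a corrected bound which holds for all of them. The proof uses a family of circle actions in a Darboux chart to show that a symplectic quasi-state concentrated near a point dominates a measure of almost full mass.
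\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A quasi-state on a closed connected manifold $M$ is a monotone functional $\zeta: C(M)\rightarrow \mathbb{R}$ with $\zeta(1)=1$ which is linear on the algebra $\lbrace h\circ f\mid h\in C(\mathbb{R})\rbrace$ for each $f\in C(M)$. When $M$ carries a symplectic form, $\zeta$ is called symplectic if in addition
$$
\zeta(f+g)=\zeta(f)+\zeta(g), \quad \forall f,g\in C^{\infty}(M) \text{ with } \lbrace f,g\rbrace=0.
$$
Every probability measure defines a symplectic quasi-state. Nonlinear quasi-states were discovered by Aarnes \cite{A1}, who later attached a quasi-state to each suitable probability measure by a topological construction \cite{A2}. Nonlinear symplectic quasi-states were built from Floer theory by Entov-Polterovich \cite{EP}. Their existence contrasts with Gleason's theorem \cite{G} in quantum mechanics, see \cite{EPZ} and the survey \cite{E}. On a surface every quasi-state is symplectic \cite{EP}. In higher dimensions Dickstein-Zapolsky \cite{DZ2} proved that an Aarnes quasi-state is symplectic only if it is a delta-measure, and they conjectured a quantitative form of this theorem. In this note we resolve their conjecture.

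\subsection{Main results}
Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq 4$. Whenever Aarnes quasi-states appear we assume $H^{1}(M;\mathbb{Z})=0$, as their construction requires. We write
$$
\Delta\subset \cP\subset \cS
$$
for the sets of delta-measures, Borel probability measures and symplectic quasi-states. A metric $d$ on $M$ is always assumed to induce the given topology. It defines the Wasserstein distance of \cite{DZ1} between quasi-states,
$$
W_{1}(\zeta,\eta)=\sup\lbrace \zeta(f)-\eta(f)\mid f \text{ is 1-Lipschitz for } d\rbrace .
$$

\begin{conjecture}\label{conj}
(Section 1.3, \cite{DZ2}) For any metric on $M$ there are a neighborhood $\mathcal{U}$ of $\Delta$ in the space of quasi-states and a constant $c\in(0,1]$ such that every Aarnes quasi-state $\zeta\in\mathcal{U}$ satisfies
$$
W_{1}(\zeta,\cS)\geq c\cdot W_{1}(\zeta,\Delta).
$$
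\end{conjecture}

A metric is called doubling if, for some $N$ and all $r>0$, each ball of radius $2r$ can be covered by $N$ balls of radius $r$. All Riemannian metrics on $M$ are doubling. For such metrics we prove the conjecture, with no restriction to a neighborhood of $\Delta$.

\begin{theorem}\label{thm:doubling}
Let $d$ be a doubling metric on $M$, for example a Riemannian one. Then there is a constant $c\in(0,1]$ such that
$$
W_{1}(\zeta,\cS)\geq c\cdot W_{1}(\zeta,\Delta)
$$
for every Aarnes quasi-state $\zeta$ on $M$.
\end{theorem}

Some hypothesis on the metric is necessary.

\begin{theorem}\label{thm:example}
Each $M$ as above has a metric and a sequence of Aarnes quasi-states $\zeta_{k}\notin\Delta$ such that
$$
W_{1}(\zeta_{k},\Delta)\rightarrow 0, \quad \frac{W_{1}(\zeta_{k},\cS)}{W_{1}(\zeta_{k},\Delta)}\rightarrow 0.
$$
In particular Conjecture \ref{conj} fails for this metric.
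\end{theorem}

In this example the quasi-states $\zeta_{k}$ are approximated by ordinary measures. The next theorem says that nothing else can go wrong. If delta-measures are replaced by all probability measures then the conjecture is true for every metric. Near $\Delta$ it is even true for all simple quasi-states, which are those with $\zeta(f^{2})=\zeta(f)^{2}$ for all $f$. They include the Aarnes quasi-states.

\begin{theorem}\label{thm:general}
Let $d$ be any metric on $M$.
\begin{enumerate}
\item There is $r_{0}>0$ such that every simple quasi-state $\zeta$ with $W_{1}(\zeta,\Delta)\leq r_{0}$ satisfies
$$
\frac{1}{8n+4}\, W_{1}(\zeta,\cP)\leq W_{1}(\zeta,\cS)\leq W_{1}(\zeta,\cP).
$$
\item There is $c>0$ such that $W_{1}(\zeta,\cS)\geq c\cdot W_{1}(\zeta,\cP)$ for every Aarnes quasi-state $\zeta$.
\end{enumerate}
\end{theorem}

Hence the validity of Conjecture \ref{conj} for a given metric does not depend on the symplectic form. The main symplectic input is the following local and quantitative analogue of Gleason's theorem.

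\begin{theorem}\label{thm:local}
For each $x\in M$ and $\gamma>0$ there is an open neighborhood $O$ of $x$ with the following property. Let $\eta\in\cS$ and $\delta\geq 0$. Suppose that $\eta(f)\geq 1-\delta$ for some continuous $f: M\rightarrow[0,1]$ supported in $O$. Then there is a Borel measure $\nu$ on $M$ such that
$$
\nu(M)\geq 1-(2n+1)\delta-\gamma, \qquad \int g\, d\nu\leq \eta(g)\quad \text{for all continuous } g\geq 0.
$$
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The neighborhood $O$ does not depend on $\eta$. We assume neither that $\eta$ is invariant under Hamiltonian diffeomorphisms nor that it vanishes on displaceable sets.
\item The restriction $W_{1}(\zeta,\Delta)\leq r_{0}$ in Theorem \ref{thm:general} (1) cannot be removed. The Entov-Polterovich quasi-state on $\mathbb{C}P^{n}$ is symplectic and nonlinear, and it is simple by \cite{MSV}.
\end{enumerate}
\end{remark}

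This note is organized as follows. Section 2 collects the facts on quasi-states that we use. In Section 3 we compare $W_{1}(\zeta,\cP)$ with $W_{1}(\zeta,\Delta)$ for two kinds of metrics and prove Theorem \ref{thm:example}. In Section 4 we first prove Theorem \ref{thm:local} in a Darboux chart and then deduce Theorems \ref{thm:general} and \ref{thm:doubling}. The appendix contains a concentration lemma needed in Section 3.

\section{Preliminaries}
We refer to \cite{A1} and Section 1 of \cite{DZ2} for background.

Let $\zeta$ be a quasi-state. It is homogeneous and satisfies $\zeta(f+t)=\zeta(f)+t$ for constants $t$. By monotonicity it is then 1-Lipschitz in the uniform norm. If $f,g\geq 0$ and $fg=0$, then $f$ and $g$ are both functions of $f-g$, so $\zeta(f+g)=\zeta(f)+\zeta(g)$. By induction $\zeta$ is additive on finite families of nonnegative functions whose pairwise products vanish. In the same way a symplectic quasi-state is linear on the span of finitely many smooth functions which pairwise Poisson commute.

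The quasi-states form a compact space under pointwise convergence. This topology is induced by $W_{1}$, because Lipschitz functions are dense in $C(M)$ and the 1-Lipschitz functions modulo constants form a compact set. The simple quasi-states and the symplectic quasi-states are closed subsets.

Write $d_{x}=d(x,\cdot)$. Every 1-Lipschitz function satisfies $f\leq f(x)+d_{x}$, hence
\begin{equation}\label{eq:delta}
W_{1}(\zeta,\delta_{x})=\zeta(d_{x}), \qquad W_{1}(\zeta,\Delta)=\min_{x\in M}\zeta(d_{x}).
\end{equation}

If $\zeta$ is simple then $h\mapsto\zeta(h\circ f)$ is a probability measure on $\mathbb{R}$ with variance zero. Therefore
\begin{equation}\label{eq:simple}
\zeta(h\circ f)=h(\zeta(f)), \quad \forall h\in C(\mathbb{R}).
\end{equation}
We apply this to $\abs{g-\zeta(g)}$, which is 1-Lipschitz when $g$ is. For simple $\zeta$ and any quasi-state $\eta$ we get
\begin{equation}\label{eq:conc}
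\eta\left(\abs{g-\zeta(g)}\right)\leq W_{1}(\zeta,\eta) \quad \text{for all 1-Lipschitz } g.
\end{equation}

\begin{definition}
A nonempty closed set $C\subset M$ is superheavy for $\zeta$ if
$$
\min_{C}f\leq\zeta(f)\leq\max_{C}f, \quad \forall f\in C(M).
$$
\end{definition}

By homogeneity it is enough to check the second inequality. Two sets which are superheavy for the same quasi-state must intersect, by Urysohn's lemma. If $F\geq 0$ and $\zeta(F)=0$ then $C=F^{-1}(0)$ is superheavy. Indeed $C$ is nonempty, and for any $f$ and $\epsilon>0$ we have $f\leq \max_{C}f+\epsilon+\lambda F$ once $\lambda$ is large.

Next we recall the Aarnes construction. A set is solid if both it and its complement are connected.

\begin{theorem}
(\cite{A2}, in the form given in Section 1.1 of \cite{DZ2}) Suppose that $H^{1}(M;\mathbb{Z})=0$. Let $\mu$ be a Borel probability measure such that no two disjoint closed solid sets both have measure $\frac{1}{2}$. Then there is a unique quasi-state $\zeta_{\mu}$ which vanishes on every function supported in an open solid set of measure at most $\frac{1}{2}$. This quasi-state is simple.
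\end{theorem}

The $\zeta_{\mu}$ are the Aarnes quasi-states. Besides simplicity we use only one property of them.

\begin{lemma}\label{lem:majority}
Every closed connected set $C$ with $\mu(C)>\frac{1}{2}$ is superheavy for $\zeta_{\mu}$.
\end{lemma}
\begin{proof}
Since $M$ and $C$ are connected, each component of $M-C$ is an open solid set, and its measure is less than $\frac{1}{2}$. Given $f$ and $\epsilon>0$, the function $g=\max(f-\max_{C}f-\epsilon,0)$ has compact support in $M-C$. So it is a finite sum of nonnegative functions supported in distinct components, and $\zeta_{\mu}(g)=0$. It follows that $\zeta_{\mu}(f)\leq\max_{C}f+\epsilon$.
\end{proof}

For the statements about Aarnes quasi-states far from $\Delta$ we also need the following embedding theorem.

\begin{theorem}\label{thm:embedding}
(Section 1.2, \cite{DZ2}) Let $\mu$ be a Borel probability measure on a closed connected symplectic manifold $M$, and let $\epsilon>0$. Then there is a symplectic embedding $\iota: P\rightarrow M$ of an open polydisk $P\subset\mathbb{C}^{n}$ with $\mu(\iota(P))>1-\epsilon$.
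\end{theorem}

\section{Examples: two kinds of metrics}
In this section we ask how well a simple quasi-state can be approximated by a measure. The symplectic form plays no role.

\subsection{Doubling metrics}
For these metrics a delta-measure is an optimal approximation, up to a constant factor.

\begin{proposition}\label{prop:doubling}
Suppose that each ball of radius $2r$ is covered by $N$ balls of radius $r$, for all $r>0$. Then every simple quasi-state $\zeta$ satisfies
$$
W_{1}(\zeta,\Delta)\leq(1+2N^{2})\,W_{1}(\zeta,\cP).
$$
\end{proposition}
\begin{proof}
Let $R=W_{1}(\zeta,\Delta)$, which we may assume positive. By \eqref{eq:delta} we have $\zeta(d_{y})\geq R$ for all $y$, with equality at some point $x$. Take $\nu\in\cP$ and put $w=W_{1}(\zeta,\nu)$. By \eqref{eq:conc},
$$
\int\abs{d_{y}-\zeta(d_{y})}\,d\nu\leq w, \quad \forall y\in M.
$$
Thus each ball of radius $R/2$ has measure at most $2w/R$. Taking $y=x$ we also see that the complement of the ball $B(x,2R)$ has measure at most $w/R$. Since $B(x,2R)$ is covered by $N^{2}$ balls of radius $R/2$, we obtain $1\leq(1+2N^{2})w/R$.
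\end{proof}

\subsection{An example: a metric built from grids}
Let $\Gamma_{k}\subset[0,2]^{k}$ be the grid graph. Its vertex set is $\lbrace 0,1,2\rbrace^{k}$, and two vertices are joined by an edge when their $\ell^{1}$-distance is one. Let $\mu_{k}$ be the uniform probability measure on the vertices. We will place smaller and smaller copies of these graphs in $M$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix a Riemannian distance $d_{0}$. Choose pairwise disjoint open coordinate balls $O_{k}$, $k\geq 1$, of $d_{0}$-diameter at most $2^{-k}/k$. As $\dim M\geq 3$ we can embed $\Gamma_{k}$ in $O_{k}$, and we identify it with its image. By the Tietze theorem there is a continuous map $\phi_{k}: M\rightarrow[0,2]^{k}$ which is the standard inclusion on $\Gamma_{k}$ and is zero outside $O_{k}$. Define
$$
d(x,y)=d_{0}(x,y)+\sum_{k=1}^{\infty}\frac{2^{-k}}{k}\,\lVert\phi_{k}(x)-\phi_{k}(y)\rVert_{1}.
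$$
The series converges uniformly. So $d$ is a continuous metric with $d\geq d_{0}$, and it induces the topology of $M$. On $\Gamma_{k}$ only the $k$th term of the series is nonzero. Hence each edge of $\Gamma_{k}$ has $d$-diameter at most $2^{1-k}/k$, and the whole graph has $d$-diameter at most $3\cdot 2^{-k}$.

The number $3^{k}$ of vertices is odd, so no set has $\mu_{k}$-measure $\frac{1}{2}$. Therefore the Aarnes quasi-state $\zeta_{k}=\zeta_{\mu_{k}}$ is defined.

Let $f$ be 1-Lipschitz. Then $2^{k}f$ oscillates by at most $2/k$ on each edge of $\Gamma_{k}$. Lemma \ref{lem:grid} in the appendix gives a connected subgraph of measure greater than $\frac{1}{2}$ on which $2^{k}f$ is within $14/\sqrt{k}$ of its mean. This subgraph is superheavy by Lemma \ref{lem:majority}. Since $\mu_{k}\in\cS$ we conclude that
\begin{equation}\label{eq:upper}
W_{1}(\zeta_{k},\cS)\leq W_{1}(\zeta_{k},\mu_{k})\leq\frac{14}{\sqrt{k}}\,2^{-k}.
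\end{equation}

For any real $t$ the average of $\abs{t-j}$ over $j=0,1,2$ is at least $\frac{2}{3}$. So $\int d_{x}\,d\mu_{k}\geq\frac{2}{3}\cdot 2^{-k}$ for every $x\in M$. Also $\Gamma_{k}$ itself is superheavy for $\zeta_{k}$. Using \eqref{eq:delta} and \eqref{eq:upper} we find
\begin{equation}\label{eq:lower}
\left(\frac{2}{3}-\frac{14}{\sqrt{k}}\right)2^{-k}\leq W_{1}(\zeta_{k},\Delta)\leq 3\cdot 2^{-k}.
\end{equation}
After discarding finitely many $k$, the two limits in the theorem follow from \eqref{eq:upper} and \eqref{eq:lower}. Since $\Delta$ is compact, each of its neighborhoods contains $\zeta_{k}$ for all large $k$.
\end{proof}

\subsection{Relation with other work}
The example above is an instance of concentration of measure in high dimensions, in the sense of Gromov-Milman \cite{GM}. The extra point is that Lipschitz functions are nearly constant on a connected set of large measure, which is what an Aarnes quasi-state detects.

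Two quantitative results in the direction of Conjecture \ref{conj} were known. In \cite{DZ1} it is shown that the Entov-Polterovich quasi-states on $\mathbb{C}P^{n}$ and $S^{2}\times S^{2}$ lie at positive distance from the Aarnes quasi-states. Section 1.3 of \cite{DZ2} states an estimate from Dickstein's thesis, which refines an unpublished result of Polterovich. It concerns the two projections of a symplectic quasi-state on $S^{2}\times S^{2}$ and Aarnes quasi-states on $S^{2}$ defined by three points. Our results treat all symplectic quasi-states and all Aarnes quasi-states on any $M$. The qualitative theorem of \cite{DZ2} does not yield the conjecture by compactness, because both sides of the inequality tend to zero near $\Delta$.

\section{Symplectic quasi-states concentrated near a point}

\subsection{Local computation in a Darboux chart}
We first show that a symplectic quasi-state is almost subadditive on certain functions which do not commute. The method is the classical one of extended phase space: a second degree of freedom serves as a clock, as in the use of the factor $T^{*}S^{1}$ in Hofer geometry \cite{P}. Here the clock runs on circles which leave the small region of interest. We move these circles in a one-parameter family, and we bound the total error by the change of a single bounded function of the parameter.

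Fix $L>0$ and let $D=\lbrace z\in\mathbb{C}\mid\pi\abs{z}^{2}<4L\rbrace$. On $D-\lbrace 0\rbrace$ we use the symplectic coordinates $I=\pi\abs{z}^{2}$ and $\theta=\arg z/2\pi\in\mathbb{R}/\mathbb{Z}$. Let $z_{0}$ be the point with $I=2L$ and $\theta=0$. For $0<a\leq L/4$ consider its neighborhood
$$
E_{a}=\lbrace\abs{I-2L}<a,\ \abs{\theta}<1/10\rbrace.
$$
Fix a smooth function $\rho: D\rightarrow[0,1]$ which has compact support in $D-\lbrace 0\rbrace$ and equals one on $\lbrace L\leq I\leq 3L\rbrace$. Compactly supported functions on open subsets of $M$ are always extended by zero.

\begin{proposition}\label{prop:clock}
Let $V$ be a symplectic manifold and let $V\times D$ be symplectically embedded in $M$ as an open subset. Let $A,B: V\rightarrow[0,1]$ and $\sigma: E_{a}\rightarrow[0,1]$ be smooth functions with compact support. Then every $\eta\in\cS$ satisfies
$$
\eta\left((A+B)\sigma\right)\leq\eta(A\rho)+\eta(B\rho)+\frac{16a}{L}.
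$$
\end{proposition}
\begin{proof}
Choose a smooth function $\beta:\mathbb{R}/\mathbb{Z}\rightarrow[0,2]$ which has integral one and vanishes for $\abs{\theta}\leq 1/10$. Then there is a smooth function $b$ on $\mathbb{R}/\mathbb{Z}$ with $b'=1-\beta$. Choose a smooth function $\chi:\mathbb{R}\rightarrow[0,1]$ which is supported in $(-2a,2a)$ and equals one on $[-a,a]$, and put $G(t)=\int_{t}^{\infty}\chi$. For $0\leq s\leq L/4$ define
$$
I_{s}=I-2L+s\beta(\theta), \qquad \chi_{s}=\chi(I_{s}), \qquad G_{s}=G(I_{s}).
$$
The function $\chi_{s}$ is supported in $\lbrace L<I<3L\rbrace$ and equals one on $E_{a}$. The function $G_{s}$ is constant for $I\leq L$ and zero for $I\geq 3L$. So both are smooth and compactly supported on $D$, and
\begin{equation}\label{eq:family}
\sigma\leq\chi_{s}\leq\rho, \qquad 0\leq G_{s}\leq 4a, \qquad \partial_{I}G_{s}=-\chi_{s}, \qquad \partial_{s}G_{s}=-\beta\chi_{s}.
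\end{equation}

Let $\kappa: V\rightarrow[0,1]$ be smooth, compactly supported and equal to one near the supports of $A$ and $B$. Put
$$
H_{s}=\kappa G_{s}, \qquad \Phi(s)=\eta(H_{s})\in[0,4a].
$$
The function $H_{s}$ Poisson commutes with $A\chi_{s}$ and with $B\chi_{s}$. This is because $\kappa$ commutes with $A$ and $B$, while $G_{s}$ and $\chi_{s}$ are both functions of $I_{s}$.

Let $\psi^{h}$ be the Hamiltonian flow of $\pm Ab\rho$. Since $\lbrace\kappa,A\rbrace=0$ and $\rho=1$ near the support of $dG_{s}$, the bracket of $H_{s}$ with $Ab\rho$ equals $\pm A\,\partial_{I}G_{s}\,b'$. So we can choose the sign of the Hamiltonian such that
\begin{equation}\label{eq:flow}
H_{s}\circ\psi^{h}=H_{s}+h(1-\beta)A\chi_{s}+O(h^{2}).
\end{equation}
Here and below the error terms are measured in the uniform norm and are uniform in $s$. They may depend on $A$ and $B$.

Let $h>0$ with $s+h\leq L/4$. By \eqref{eq:family}, \eqref{eq:flow} and the inequality $A\beta\leq\kappa\beta$ we have
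\begin{align*}
H_{s+h}+h(A+B)\chi_{s+h}&=H_{s}+h(A+B-\kappa\beta)\chi_{s}+O(h^{2})\\
&\leq H_{s}+h(1-\beta)A\chi_{s}+hB\chi_{s}+O(h^{2})\\
&=H_{s}\circ\psi^{h}+h\,(B\chi_{s})\circ\psi^{h}+O(h^{2}).
\end{align*}
The two summands on the left commute. The first two summands in the last line also commute, since $\psi^{h}$ is symplectic. Applying $\eta$ we get
\begin{equation}\label{eq:step}
\Phi(s+h)+h\,\eta\left((A+B)\chi_{s+h}\right)\leq\eta(H_{s}\circ\psi^{h})+h\,\eta(B\chi_{s})+O(h^{2}).
\end{equation}
In the last step we replaced $(B\chi_{s})\circ\psi^{h}$ by $B\chi_{s}$, which differs from it by $O(h)$.

Since $\beta\geq 0$, formula \eqref{eq:flow} also gives $H_{s}\circ\psi^{h}\leq H_{s}+hA\chi_{s}+O(h^{2})$. Hence
$$
\eta(H_{s}\circ\psi^{h})\leq\Phi(s)+h\,\eta(A\chi_{s})+O(h^{2}).
$$
We insert this in \eqref{eq:step} and use $\sigma\leq\chi_{s+h}$ and $\chi_{s}\leq\rho$. The result is
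$$
h\left[\eta((A+B)\sigma)-\eta(A\rho)-\eta(B\rho)\right]\leq\Phi(s)-\Phi(s+h)+O(h^{2}).
$$
Now sum over a subdivision of $[0,L/4]$ into intervals of length $h$ and let $h\rightarrow 0$. We find that $L/4$ times the expression in brackets is at most $\Phi(0)-\Phi(L/4)\leq 4a$.
\end{proof}

The constant $16a/L$ does not involve the derivatives of $A$ and $B$. So we may apply the proposition to the vertical and the horizontal lines of an arbitrarily fine grid. The assumption $n\geq 2$ enters here, since the grid and the clock lie in different planes.

\begin{proof}[Proof of Theorem \ref{thm:local}]
For small $L$ there is a Darboux chart $D^{n}\subset M$ in which $x=(z_{0},\dots,z_{0})$. Choose $a\leq L/4$ and a positive integer $m$ with
$$
n\left(\frac{16a}{L}+\frac{2}{m}\right)\leq\gamma.
$$
On the $j$th factor let $(p_{j},q_{j})$ be Cartesian coordinates centered at $z_{0}$. Choose $r>0$ such that the square $[-2r,2r]^{2}$ lies in $E_{a}$. Choose a smooth compactly supported $\sigma: E_{a}\rightarrow[0,1]$ which equals one near this square, and write $\sigma_{j}$ for the function $\sigma$ of the $j$th variable. We set
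$$
O=\lbrace\abs{p_{j}}<r,\ \abs{q_{j}}<r \text{ for all } j\rbrace.
$$
Let $\eta$, $\delta$ and $f$ be as in the statement.

Fix $0<\epsilon<r$ and choose smooth functions $\alpha_{0},\dots,\alpha_{m}:\mathbb{R}\rightarrow[0,1]$ as follows. The function $\alpha_{0}$ vanishes on $[-r,r]$ and equals one outside $(-r-\epsilon,r+\epsilon)$. The functions $\alpha_{1},\dots,\alpha_{m}$ have pairwise disjoint supports in $(-r,r)$. Each of them equals one on some open subinterval of every interval of length $\epsilon$ in $[-r,r]$. Then for $1\leq i\leq m$ the function
$$
v_{i}=1-\alpha_{0}-\alpha_{i}
$$
takes values in $[0,1]$ and is supported in $[-2r,2r]$. It is a finite sum of nonnegative functions with disjoint supports of diameter $O(\epsilon)$.

Fix an index $j$ and pick another index $j'\neq j$. We regard the $j'$th factor as the disk $D$ of Proposition \ref{prop:clock}, and the product of the other factors as $V$. Put $\Sigma=\prod_{l\neq j'}\sigma_{l}$, a compactly supported function on $V$.

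The $m$ functions $\Sigma\alpha_{i}(p_{j})\rho$ with $i\geq 1$ have disjoint supports and their sum is at most one. So $\eta(\Sigma\alpha_{i}(p_{j})\rho)\leq 1/m$ for some $i\geq 1$. The function $\Sigma\alpha_{0}(p_{j})\rho$ vanishes on $O$. Hence its product with $f$ is zero and its sum with $f$ is at most one, which gives $\eta(\Sigma\alpha_{0}(p_{j})\rho)\leq\delta$. Since $\alpha_{0}\alpha_{i}=0$, it follows that
$$
A=\Sigma\cdot(1-v_{i}(p_{j})) \quad \text{satisfies} \quad \eta(A\rho)\leq\delta+1/m.
$$
In the same way there is $i'\geq 1$ such that $B=\Sigma\cdot(1-v_{i'}(q_{j}))$ satisfies $\eta(B\rho)\leq\delta+1/m$.

Put $u_{j}=v_{i}(p_{j})v_{i'}(q_{j})$. Then $\sigma_{j}=1$ near the support of $u_{j}$, and
$$
0\leq(\sigma_{j}-u_{j})\prod_{l\neq j}\sigma_{l}\leq(A+B)\sigma_{j'}.
$$
Therefore Proposition \ref{prop:clock} gives
\begin{equation}\label{eq:cut}
\eta\Big((\sigma_{j}-u_{j})\prod_{l\neq j}\sigma_{l}\Big)\leq 2\delta+\frac{2}{m}+\frac{16a}{L}\leq 2\delta+\frac{\gamma}{n}.
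\end{equation}

We construct $u_{j}$ in this way for every $j$. The functions $\sigma_{1},\dots,\sigma_{n},u_{1},\dots,u_{n}$ on $D^{n}$ pairwise commute, and so do the products
$$
U_{j}=u_{1}\cdots u_{j}\,\sigma_{j+1}\cdots\sigma_{n}, \quad 0\leq j\leq n.
$$
Thus $\eta(U_{j-1})-\eta(U_{j})=\eta(U_{j-1}-U_{j})$, and by monotonicity this is bounded by \eqref{eq:cut}. Since $U_{0}\geq f$ we obtain
$$
\eta(U_{n})\geq 1-(2n+1)\delta-\gamma.
$$

Finally, $U_{n}$ is a finite sum of nonzero functions $w_{e}: M\rightarrow[0,1]$ with disjoint supports, whose diameters in the chart are $O(\epsilon)$. Pick points $x_{e}\in\supp w_{e}$ and define
$$
\nu_{\epsilon}=\sum_{e}\eta(w_{e})\,\delta_{x_{e}}.
$$
The total mass of $\nu_{\epsilon}$ is $\eta(U_{n})\leq 1$. For a continuous function $g\geq 0$, uniform continuity gives $\sum_{e}g(x_{e})w_{e}\leq g+o(1)$ as $\epsilon\rightarrow 0$. Hence
$$
\int g\,d\nu_{\epsilon}=\eta\Big(\sum_{e}g(x_{e})w_{e}\Big)\leq\eta(g)+o(1).
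$$
Any weak limit point $\nu$ of $\nu_{\epsilon}$ as $\epsilon\rightarrow 0$ has the required properties.
\end{proof}

\subsection{Global computation in a closed symplectic manifold}
From now on we use Theorem \ref{thm:local} with $\gamma=\frac{1}{4}$, and we call the resulting neighborhoods $O$ small. If $\delta\leq\delta_{0}=1/(8n+4)$ then the theorem provides a measure with $\nu(M)\geq\frac{1}{2}$. We begin with simple quasi-states close to $\Delta$.

\begin{proof}[Proof of Theorem \ref{thm:general} (1)]
The upper bound holds because $\cP\subset\cS$. By the Lebesgue number lemma there is $r_{0}>0$ such that every closed ball of radius $2r_{0}$ lies in a small neighborhood.

Let $\zeta$ be simple with $R=W_{1}(\zeta,\Delta)\leq r_{0}$. We may assume $R>0$. Take $\eta\in\cS$ and put $w=W_{1}(\zeta,\eta)$. We must show that $w\geq\delta_{0}W_{1}(\zeta,\cP)$. This is clear if $w\geq\delta_{0}R$, since $\Delta\subset\cP$. So suppose that $w<\delta_{0}R$.

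By \eqref{eq:delta} there is a point $x$ with $\zeta(d_{x})=R$. Consider
$$
f=\max\left(0,\min(1,2-d_{x}/R)\right).
$$
This function is supported in a small neighborhood and is $1/R$-Lipschitz. By \eqref{eq:simple} we have $\zeta(f)=1$, so $\eta(f)\geq 1-w/R\geq 1-\delta_{0}$. Let $\nu$ be the measure given by Theorem \ref{thm:local}. For every 1-Lipschitz function $g$, inequality \eqref{eq:conc} shows that
$$
\int\abs{g-\zeta(g)}\,d\nu\leq\eta\left(\abs{g-\zeta(g)}\right)\leq w.
$$
Since $\nu(M)\geq\frac{1}{2}$, the probability measure $\nu/\nu(M)$ is within distance $2w$ of $\zeta$. Thus $w\geq\frac{1}{2}W_{1}(\zeta,\cP)\geq\delta_{0}W_{1}(\zeta,\cP)$.
\end{proof}

Together with Proposition \ref{prop:doubling}, this already proves Conjecture \ref{conj} for doubling metrics. To treat Aarnes quasi-states far from $\Delta$ we have to study their limits, which need not come from a measure satisfying the hypothesis of the Aarnes construction. The first step of the next proof, which finds a superheavy torus in a large polydisk, is taken from \cite{DZ2}.

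\begin{proposition}\label{prop:limit}
Let $\eta$ be a simple symplectic quasi-state and let $\mu\in\cP$. Suppose that the closure of every connected open set $U$ with $\mu(U)>\frac{1}{2}$ is superheavy for $\eta$. Then $\eta$ is a delta-measure.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:embedding} there is a symplectically embedded polydisk $P\subset M$ with $\mu(P)>\frac{1}{2}$. Choose a slightly smaller concentric polydisk $P'$ with $\mu(P')>\frac{1}{2}$. Let $\Psi_{0}$ be a smooth function of $\abs{z_{1}}^{2},\dots,\abs{z_{n}}^{2}$ which has compact support in $P$ and equals one on $P'$. Put $\Psi_{j}=\Psi_{0}\abs{z_{j}}^{2}$ for $1\leq j\leq n$, and $t_{j}=\eta(\Psi_{j})$ for $0\leq j\leq n$. The closure of $P'$ is superheavy, so $t_{0}=1$. The functions $\Psi_{j}$ commute, so by \eqref{eq:simple}
$$
\eta\Big(\sum_{j=0}^{n}(\Psi_{j}-t_{j})^{2}\Big)=0.
$$
Hence the zero set of this sum is superheavy. This set is the isotropic torus $T=\lbrace\abs{z_{j}}^{2}=t_{j},\ 1\leq j\leq n\rbrace\subset P$, which may be a point.

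The codimension of $T$ is at least two. So $M-T$ is connected, and it is an increasing union of connected open sets whose closures miss $T$. None of these closures is superheavy. Therefore $\mu(T)\geq\frac{1}{2}$.

Choose a point $y\in M-T$, taking it in the support of $\mu$ if $\mu(T)<1$. Let $O$ be a small neighborhood of $y$. Let $O'$ be an open coordinate ball centered at $y$ with closure in $O-T$, and let $C\subset O'$ be a smaller concentric closed ball. Then $\mu(T)+\mu(C)>\frac{1}{2}$. For each angular coordinate of $T$ we remove from $T$ a level set of measure zero. What remains is an open cube of the same measure as $T$. So there is a closed embedded disk $Z\subset T$ with
$$
\mu(Z\cup C)>\tfrac{1}{2}.
$$

We claim that some Hamiltonian diffeomorphism $\psi$ maps $Z\cup C$ into $O'$. Fix $q\in Z$. Since $M-C$ is connected, there is a Hamiltonian diffeomorphism $\psi_{2}$ supported in $M-C$ with $\psi_{2}(q)\in O'$. Next, every vector field $X$ on $T$ extends to a Hamiltonian vector field supported near $T$. Indeed $\omega(X,\cdot)$ vanishes on vectors tangent to $T$, so along $T$ it is the differential of a function which is zero on $T$. Thus there is a Hamiltonian diffeomorphism $\psi_{1}$, supported in $M-C$, which contracts $Z$ inside $T$ into the neighborhood $\psi_{2}^{-1}(O')$ of $q$. The map $\psi=\psi_{2}\psi_{1}$ proves the claim.

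The set $\psi^{-1}(O')$ is open and connected and has measure greater than $\frac{1}{2}$. Hence the closure of $O'$ is superheavy for the simple symplectic quasi-state $\eta'(g)=\eta(g\circ\psi)$. So Theorem \ref{thm:local} applies to $\eta'$ with $\delta=0$, and it gives a nonzero measure $\nu$ with
$$
\int\abs{g-\eta'(g)}\,d\nu\leq\eta'\left(\abs{g-\eta'(g)}\right)=0, \quad \forall g\in C(M).
$$
If $x$ is any point in the support of $\nu$, this says that $\eta'(g)=g(x)$ for all $g$. Therefore $\eta'$, and with it $\eta$, is a delta-measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (2)]
Let $r_{0}$ be as in part (1). We claim that there is $c_{1}>0$ such that $W_{1}(\zeta,\cS)\geq c_{1}$ for all Aarnes quasi-states with $W_{1}(\zeta,\Delta)\geq r_{0}$.

Otherwise, by compactness, there are Aarnes quasi-states $\zeta_{\mu_{i}}$ which converge to some $\eta\in\cS$ with $W_{1}(\eta,\Delta)\geq r_{0}$, while $\mu_{i}$ converges weakly to some $\mu\in\cP$. The limit $\eta$ is simple. If $U$ is a connected open set with $\mu(U)>\frac{1}{2}$, then $\mu_{i}(U)>\frac{1}{2}$ for all large $i$. By Lemma \ref{lem:majority} the closure of $U$ is superheavy for these $\zeta_{\mu_{i}}$, and hence for $\eta$. Proposition \ref{prop:limit} now gives $\eta\in\Delta$, a contradiction.

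By \eqref{eq:delta} we always have $W_{1}(\zeta,\cP)\leq\diam M$. So the claim and part (1) prove part (2) with $c=\min(\delta_{0},c_{1}/\diam M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Aarnes quasi-states are simple. So Theorem \ref{thm:general} (2) and Proposition \ref{prop:doubling} give
$$
W_{1}(\zeta,\cS)\geq c\cdot W_{1}(\zeta,\cP)\geq\frac{c}{1+2N^{2}}\,W_{1}(\zeta,\Delta)
$$
for every Aarnes quasi-state $\zeta$.
\end{proof}

\section{Appendix: a concentration lemma}
We prove the lemma on the grid graph $\Gamma_{k}$ which was used in Section 3. The variance bound in its proof is standard, compare \cite{ES}.

\begin{lemma}\label{lem:grid}
Let $F$ be a continuous function on $\Gamma_{k}$ which oscillates by at most $2/k$ on each edge, and let $\bar{F}=\int F\,d\mu_{k}$. Then there is a connected subgraph $C$ with $\mu_{k}(C)>\frac{1}{2}$ on which $\abs{F-\bar{F}}\leq 14/\sqrt{k}$.
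\end{lemma}
\begin{proof}
First let $g$ be any function on the vertices which changes by at most $\ell$ along each edge. Then
\begin{equation}\label{eq:var}
\operatorname{Var}(g)\leq k\ell^{2}.
\end{equation}
To see this, condition on the coordinates one at a time, and write $g-\int g\,d\mu_{k}$ as the sum of the $k$ resulting orthogonal martingale differences. Given the earlier coordinates, each difference has mean zero and takes values in an interval of length $2\ell$. So its variance is at most $\ell^{2}$.

By \eqref{eq:var} and Chebyshev's inequality, the set $Y$ of vertices with $\abs{F-\bar{F}}\leq 4/\sqrt{k}$ has measure at least $\frac{3}{4}$. Let $t=\lfloor 4\sqrt{k}\rfloor+1\leq 5\sqrt{k}$. Let $Y'$ be the union of all edge paths which start in $Y$ and have at most $t$ edges. On $Y'$ we have
$$
\abs{F-\bar{F}}\leq\frac{4}{\sqrt{k}}+\frac{2t}{k}\leq\frac{14}{\sqrt{k}}.
$$
It remains to find a component of $Y'$ of measure greater than $\frac{1}{2}$.

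Suppose that there is none. Then some union of components of $Y'$ meets $Y$ in a set $Y_{1}$ with $\frac{1}{4}\leq\mu_{k}(Y_{1})\leq\frac{1}{2}$. Indeed, either a single component will do, or each component meets $Y$ in measure less than $\frac{1}{4}$ and we add components one by one until the measure reaches $\frac{1}{4}$. The set $Y_{2}=Y-Y_{1}$ also has measure at least $\frac{1}{4}$. No path with at most $t$ edges joins $Y_{1}$ to $Y_{2}$, since such a path would lie in $Y'$.

Let $g$ be the graph distance to $Y_{1}$. It vanishes on $Y_{1}$ and exceeds $t$ on $Y_{2}$, so
$$
\operatorname{Var}(g)=\frac{1}{2}\iint\left(g(x)-g(y)\right)^{2}d\mu_{k}(x)\,d\mu_{k}(y)\geq\mu_{k}(Y_{1})\mu_{k}(Y_{2})\,t^{2}\geq\frac{t^{2}}{16}>k.
$$
This contradicts \eqref{eq:var} with $\ell=1$.
\end{proof}

\end{document}
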